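\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\no}[1]{\|#1\|_{\circ}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{A square-root law for the Sinkhorn algorithm, with applications to
geometric Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Sinkhorn algorithm can be accelerated quadratically,
for every non-negative kernel and all marginals. If $m$ Sinkhorn iterations
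reach a given accuracy from every point of a ball around the solution,
of any radius, then an explicit deterministic iteration reaches it, up to a factor of two,
in $\sqrt{m}$ steps, up to logarithmic factors. Each step costs one Sinkhorn iteration for an entrywise root of the kernel.
The exponent $1/2$ is optimal among algorithms built from such products and pointwise operations.
The result follows from the fact that an implicit Sinkhorn step of length
$\tau$ can be computed to high accuracy in about $\sqrt{\tau}$ steps.
As applications, optimal transport with entropic regularization $\epsilon$
is solved in about $\epsilon^{-1/2}$ steps on any compact Riemannian
manifold, with no regularity assumption on the optimal map, and the parabolic
optimal transport equation on the torus is solved to order $\epsilon$
in $\epsilon^{-1/2-\eta}$ steps, for any $\eta>0$.
\end{abstract}

\maketitle

\section{Introduction}

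The Sinkhorn algorithm \cite{s} is the standard method for matrix scaling
and for entropic optimal transport \cite{cu,p-c}. It uses the kernel
only through matrix-vector products, so it parallelizes well and can be
combined with fast transforms. Its weakness is the number of iterations.
Berman \cite{ber} explained this in the geometric setting. With regularization
parameter $\epsilon=1/k$, the algorithm is an explicit scheme with time
step $1/k$ for a parabolic Monge-Amp\`ere equation. It thus takes
$k$ iterations to advance one unit of time, and for smooth data
$O(k\log k)$ iterations give the optimal transport potential.

For a linear reversible diffusion there is a classical remedy. By Chebyshev
approximation, $m$ steps can be replaced by about $\sqrt{m}$ steps.
The same gain is known for the Sinkhorn algorithm close to its fixed
point, where it is essentially linear. The aim of this paper is to prove
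that the gain holds globally, in the fully non-linear regime, with no
assumption on the kernel.

\subsection{Background and setup}

\subsubsection{The Sinkhorn iteration}

Let $\mu$ and $\nu$ be strictly positive probability vectors on finite
sets $X$ and $Y$. Let $K\geq0$ be a matrix on $X\times Y$ with no
zero row or column. For $a\in\R^{X}$ set
\[
\pi_{a}(x,y):=\nu(y)\frac{\mu(x)e^{a(x)}K(x,y)}{\sum_{x'}\mu(x')e^{a(x')}K(x',y)},\qquad
\rho_{a}(x):=\frac{1}{\mu(x)}\sum_{y}\pi_{a}(x,y).
\]
The plan $\pi_{a}$ has marginals $\rho_{a}\mu$ and $\nu$. One Sinkhorn
iteration is the map
\[
Sa:=a-\log\rho_{a}.
\]
Its fixed points $a_{*}$ solve the scaling problem, and they exist when
$K>0$. In optimal transport $K=e^{-c/\epsilon}$ for a cost $c$,
and $u=-\epsilon a$ is the potential.

We write $\|a\|$ for the sup-norm and $\no{a}:=\inf_{t\in\R}\|a-t\|$
for the sup-norm modulo constants. The \emph{residual} of $a$ is
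\[
\res(a):=\|Sa-a\|=\|\log\rho_{a}\|.
\]
The size of the problem will only enter through
\[
L:=\max\{1,\,-\log\min\mu,\,-\log\min\nu\}.
\]
For uniform weights on $N\geq3$ points, $L=\log N$. One always has
$\res(Sa)\leq L$ (Lemma \ref{lem:S}). The notation $\Ot$ hides a
fixed power of $L$ and of the logarithms of the parameters in the
statement at hand.

\subsubsection{Products and local algorithms}

For $\beta\in(0,1]$ let $K^{\beta}$ be the \emph{entrywise} power of
$K$. If $K=e^{-c/\epsilon}$, this is the same kernel at the higher
temperature $\epsilon/\beta$. A \emph{product} is a multiplication
of a vector by some $K^{\beta}$ or by its transpose. A Sinkhorn iteration
uses two products.

We call an algorithm \emph{local} if it accesses $K$ only through products
and otherwise only applies pointwise operations to the vectors that
it stores. These operations may depend on given scalar parameters.
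All the algorithms below are local and deterministic. They only use
$\beta\in\{1,\frac{1}{2},\frac{1}{4},\dots\}$, and each product is
accompanied by $O(|X|+|Y|)$ evaluations of elementary functions.

\subsubsection{The implicit step}

The Sinkhorn iteration is the explicit Euler scheme, with step one,
for the equation $\dot{a}=-\log\rho_{a}$. For $\tau>0$ the \emph{implicit
step} $J_{\tau}a$ is the unique solution $b$ of
\begin{equation}
b=a-\tau\log\rho_{b},\qquad\text{equivalently}\qquad b=\frac{a+\tau Sb}{1+\tau}.\label{eq:J}
\end{equation}
It plays the role of $\tau$ Sinkhorn iterations. The second equation
in \eqref{eq:J} is a fixed point problem for a contraction with factor
$\tau/(1+\tau)$. Iterating this contraction is the scaling algorithm
of unbalanced optimal transport \cite{c-p-s-v}. That takes $\Ot(\tau)$
products, so nothing is gained in this way.

\subsection{Main results}

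\begin{thm}[Square-root law]\label{thm:law}
Let $a_{*}$ be a fixed point of $S$, let $m$ be a positive integer,
and let $D>0$ and $\delta\in(0,1]$. Assume that
\[
\no{S^{m}a-a_{*}}\leq\delta\qquad\text{whenever}\qquad\no{a-a_{*}}\leq D.
\]
Given $m,D,\delta$ and any $a$ with $\no{a-a_{*}}\leq D$, one can
compute $b$ with $\no{b-a_{*}}\leq2\delta$ using
\[
O\Big(\sqrt{m}\,\Big(L+\log\frac{m(1+D)}{\delta}\Big)^{4}\Big)
\]
products. The implied constant is absolute.
\end{thm}

Thus any iteration bound for the Sinkhorn algorithm which is uniform
over a ball of starting points can be replaced by its square root, regardless
of how it was proved. No local algorithm achieves an exponent smaller
than $1/2$ (Proposition \ref{prop:sharp}). The theorem is derived
from the following one, which does not require that a fixed point exist.

\begin{thm}[Fast implicit steps]\label{thm:step}
Let $\tau\geq1$, $\delta\in(0,1]$ and $\res(a)\leq2L$. Then $J_{\tau}a$
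can be computed with error at most $\delta$ in the sup-norm using
\[
O\big(\sqrt{\tau}\,L^{2}\,(L+\log(\tau/\delta))\big)
\]
products. The implied constant is absolute.
\end{thm}

The bound does not involve the entries of $K$. In particular, it is
independent of the cost and of $\epsilon$. We record three further consequences.
Write $P_{a}$ for the Markov matrix on $X$ which draws $y$ from $\pi_{a}(\cdot|x)$
and then $x'$ from $\pi_{a}(\cdot|y)$.

\begin{cor}\label{cor:general}
Let $\delta\in(0,1]$. In (i) and (ii) assume that we are given $a$
and $D\geq1$ such that $\no{a-a_{*}}\leq D$ for a fixed point $a_{*}$.
\begin{enumerate}
\item[(i)] With $\Ot(\sqrt{D/\delta})$ products one can compute $b$ such that
$e^{-\delta}\leq\rho_{b}\leq e^{\delta}$ at every point of $X$.
\item[(ii)] Given a lower bound $\lambda>0$ on the spectral gap of $P_{a_{*}}$,
one can compute $b$ with $\no{b-a_{*}}\leq\delta$ using $\Ot(\sqrt{D/\lambda})$ products.
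\item[(iii)] If $\res(a)\leq L$ and $\eta\in(0,1]$, then the iterate $S^{m}a$
can be computed with error at most $\eta\,m\res(a)+\delta$ in the sup-norm using $\Ot(\sqrt{m}/\eta)$
products.
\end{enumerate}
\end{cor}

\subsection{Applications to optimal transport on manifolds}

\subsubsection{The static case}

Let $M$ be a compact connected Riemannian manifold of dimension $n$,
possibly with boundary, and let $\epsilon\in(0,1]$. Fix a finite atlas
of charts onto closed balls and half-balls, and a constant $A\geq1$. We make
two assumptions.
\begin{itemize}
\item[(A1)] $X\subset M$ and $\mu=q_{*}\mu_{M}$. Here $\mu_{M}$ is a probability
measure on $M$ with a measurable density between $1/A$ and $A$, and
$q:M\rightarrow X$ is a Borel map with $d(x,q(x))\leq A\epsilon$.
\item[(A2)] $K=e^{-c/\epsilon}$, where $c$ is defined on $M\times Y$. For
each $y$, the function $c(\cdot,y)$ is $A$-Lipschitz, and $c(x,y)-A|x|^{2}$
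is concave in $x$ in each chart.
\end{itemize}
The finite probability space $(Y,\nu)$ is arbitrary. Assumption (A2)
holds for $c=d^{2}/2$ on every closed manifold, and for every $C^{2}$
cost on a smooth compact domain, convex or not, with a compact target. No Ma-Trudinger-Wang
condition is imposed, so the optimal map may be discontinuous.

\begin{thm}\label{thm:manifold}
Assume (A1) and (A2). For $\delta\in(0,1]$ one can compute $b$ with
$\no{b-a_{*}}\leq\delta$, starting from $a=0$, using $\Ot(\epsilon^{-1/2})$
products. The implied constant only depends on $M$, the atlas and $A$.
\end{thm}

Recall that the transport cost of $\pi_{a_{*}}$ exceeds the optimal
cost between $\mu$ and $\nu$ by at most $\epsilon L$.

\subsubsection{The torus setting and the dynamic case}

Now take the setting of \cite[Theorem 1.2]{ber}. Thus $X=Y$ is the
grid of edge-length $1/k$ in $T^{n}=\R^{n}/\Z^{n}$, it has $N=k^{n}$
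points, and $K=e^{-kd^{2}/2}$. The weights $\mu$ and $\nu$ are proportional
to the values on the grid of two probability densities $e^{-f}$ and $e^{-g}$.
For a strictly quasi-convex function $u$, meaning that $I+\nabla^{2}u>0$, set
\[
\mathcal{D}(u):=\log\det(I+\nabla^{2}u)-g(x+\nabla u)+f.
\]

\begin{thm}\label{thm:torus}
In the torus setting the following holds, with constants independent
of $k$.
\begin{enumerate}
\item[(i)] Let $f,g\in C^{2,\alpha}(T^{n})$. The solution of the Monge-Amp\`ere
equation $\mathcal{D}(u)=0$ can be computed on the grid, modulo constants,
with error $O(k^{-1}\log k)$ using $\Ot(k^{1/2})$ products.
\item[(ii)] Let $f,g,u_{0}\in C^{\infty}(T^{n})$, with $u_{0}$ strictly quasi-convex,
and fix $T,\eta>0$. The solution at time $T$ of the parabolic optimal
transport equation $\partial_{t}u_{t}=\mathcal{D}(u_{t})$ can be computed
on the grid with error $O(k^{-1})$ using $O(k^{1/2+\eta})$ products.
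\end{enumerate}
\end{thm}

These are the accuracies obtained in \cite{ber} after $O(k\log k)$
and $Tk$ iterations, respectively. Every $K^{\beta}$ is a convolution.
Counting exact arithmetic operations and using the Fast Fourier Transform,
as in \cite{ber}, the total cost in (i) therefore drops from $\Ot(N^{1+1/n})$
to $\Ot(N^{1+1/(2n)})$.

\subsection{Relation to previous results}

\subsubsection{Rates for the Sinkhorn algorithm}

The parabolic limit of \cite{ber} was studied further in \cite{d-k-p-s},
and the limit $\epsilon\rightarrow0$ on fixed finite sets is described
in \cite{wa}. Chizat, Delalande and Va\v{s}kevi\v{c}ius \cite{c-d-v}
proved contraction at the rate $1-\Theta(\epsilon^{2})$ for semi-concave
costs and a bounded log-density on a convex domain. They obtain the rate $1-\Theta(\epsilon)$
after sufficiently many iterations, or from the start under a log-concavity
assumption. He \cite{he} gives global bounds for the Sinkhorn
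algorithm in terms of the final spectral gap and the logarithmic scaling distance, the two quantities appearing in
Corollary \ref{cor:general}(ii).

\subsubsection{Accelerated schemes}

Over-relaxation gives the square-root gain asymptotically, as the
iterates approach the fixed point \cite{t-c-d-p,l-r-s-u}. The momentum
scheme of Chen and Xu \cite{c-x} converges globally at an unaccelerated
linear rate and locally at an accelerated one. They also prove a global
inverse-square bound, assuming that the number of restarts per stage is
bounded, and they discuss an accelerated method of Gao, Qu, Ye and Udell
whose analysis begins from a warm start.

Another line of work improves the worst-case dependence on the accuracy
by accelerated gradient and extragradient methods \cite{a-l-o-w,d-g-k,j-s-t,j-j-s-t}.
In particular, Jambulapati, Sidford and Tian \cite{j-s-t} approximate
the transport cost to within $\delta$ in $\Ot(\|c\|/\delta)$ iterations. For
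a general cost, Corollary \ref{cor:general}(i) leads to the same order,
while Theorem \ref{thm:manifold} gives the order $\delta^{-1/2}$ on manifolds.
We are not aware of an earlier global comparison with the Sinkhorn
algorithm of the kind given in Theorem \ref{thm:law}.

There are also algorithms based on Laplacian solvers and network flows
\cite{c-m-t-v,c-k-l}. The one in \cite{c-k-l} runs in almost linear time
in the number of non-zero entries of $K$, and is asymptotically faster than ours
when $K$ is an explicit unstructured matrix. These algorithms need
the individual entries of $K$, so they do not directly benefit from fast products.

\subsubsection{The method}

The proof of Theorem \ref{thm:step} has two parts. First, we cool
the implicit step: the pair $(K,\tau)$ is reached through the pairs
$(K^{\beta},\beta\tau)$, doubling $\beta$ each time. This is a form
of $\epsilon$-scaling \cite{k-y,sc}, whose rigorous analysis is proposed
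in \cite[Remark 1.5]{ber}. The maximum principle only shows that one
doubling moves the solution by $\Ot(\tau)$. We show that it moves
by $\Ot(\sqrt{\tau})$, because the displacement is the expectation
of a backward martingale. The use of time reversal is in the spirit
of the Varopoulos-Carne bound \cite{ca} and the Lyons-Zheng decomposition
\cite{l-z}.

Second, an error of size $R\geq\sqrt{\tau}$ is removed in $\Ot(R)$
products. The obstacle is that the marginals of the iterates need not
stay bounded. Sherman's area convexity \cite{sh} was designed for
this obstacle, and the high-accuracy solver of \cite{j-j-s-t} is the
closest predecessor of our Proposition \ref{prop:inner}. We instead pass
the marginal through the concave function $\log(1+r)$, as in Polyak's
non-linear rescaling of constraints \cite{po}. This function is Lipschitz in $\sqrt{r}$.
As a result, the primal-dual argument of \cite{c-p,h-a} applies and gives an explicit recursion.

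\subsection{Organization}

Section \ref{sec:prelim} collects the basic properties of $S$ and
$J_{\tau}$. The cooling estimate is proved in Section \ref{sec:cool},
and Section \ref{sec:inner} gives the algorithm and the proof of Theorem
\ref{thm:step}. Theorem \ref{thm:law}, its sharpness and Corollary
\ref{cor:general} are proved in Section \ref{sec:law}. Section \ref{sec:geom}
treats manifolds and Section \ref{sec:outlook} lists some open questions.

\section{General setup and preliminaries}\label{sec:prelim}

We write $\I(\cdot|\cdot)$ for the relative entropy. Conditional expectations
with respect to a plan on $X\times Y$ are denoted by $\E[\,\cdot\,|x]$
and $\E[\,\cdot\,|y]$. Thus $P_{a}h=\E[\E[h|y]|x]$ for the plan $\pi_{a}$.
The matrix $P_{a}$ is self-adjoint and non-negative on $L^{2}(\rho_{a}\mu)$,
and
\begin{equation}
\langle h,(I-P_{a})h\rangle_{L^{2}(\rho_{a}\mu)}=\sum_{y}\nu(y)\Var(h|y).\label{eq:dirichlet}
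\end{equation}

\begin{lem}\label{lem:S}
The map $S$ commutes with the addition of constants and is non-expansive
for $\|\cdot\|$ and $\no{\cdot}$. Its differential at $a$ is $P_{a}$.
Moreover, $\rho_{a}\leq e^{L}$ and $\res(Sa)\leq L$ for every $a$.
\end{lem}

\begin{proof}
We have
\begin{equation}
e^{-Sa(x)}=\sum_{y}\frac{K(x,y)\nu(y)}{\sum_{x'}\mu(x')e^{a(x')}K(x',y)}.\label{eq:S}
\end{equation}
Hence $S$ is order preserving and commutes with constants, which implies
that it is non-expansive. Differentiating \eqref{eq:S} gives $P_{a}$.
Since $\rho_{a}\mu\leq1$ we have $\rho_{a}\leq e^{L}$. Finally, the
plan $\pi':=\pi_{a}/\rho_{a}$ has first marginal $\mu$, and $\pi_{Sa}$
is obtained from it by rescaling its columns to have sums $\nu(y)$.
The column sums of $\pi'$ are at most one, so $\pi_{Sa}\geq e^{-L}\pi'$
and $\rho_{Sa}\geq e^{-L}$.
\end{proof}

\begin{lem}\label{lem:J}
The map $J_{\tau}$ is smooth, commutes with constants, is non-expansive
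for $\|\cdot\|$ and $\no{\cdot}$, and fixes every fixed point $a_{*}$ of $S$.
Its differential at $a$ is $(I+\tau(I-P_{b}))^{-1}$, where $b=J_{\tau}a$.
Moreover,
\[
\res(J_{\tau}a)=\frac{\|J_{\tau}a-a\|}{\tau}\leq\res(a),\qquad\res(J_{\tau}a)\leq\frac{2\no{a-a_{*}}}{\tau}.
\]
\end{lem}

\begin{proof}
Smoothness and the formula for the differential follow from the implicit
function theorem. The statements about constants and fixed points follow from uniqueness in \eqref{eq:J}.
If $b=J_{\tau}a$ and $b'=J_{\tau}a'$, then \eqref{eq:J} gives
\[
(1+\tau)\|b-b'\|\leq\|a-a'\|+\tau\|b-b'\|,\qquad(1+\tau)\|b-a\|\leq\tau\big(\|b-a\|+\res(a)\big).
\]
This proves non-expansiveness and the first bound. For the second,
add a constant to $a_{*}$ so that $\|a-a_{*}\|=\no{a-a_{*}}$, and use
$\|b-a\|\leq\|b-a_{*}\|+\|a-a_{*}\|$.
\end{proof}

\section{Cooling the implicit step}\label{sec:cool}

In the proof of Theorem \ref{thm:step} we may assume that $a=0$.
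Indeed, replacing $K(x,y)$ by $e^{a(x)}K(x,y)$ shifts all potentials
by $a$, and a product with the new kernel is a product with the old
one combined with a pointwise multiplication. We therefore assume in
this section that $\res(0)\leq2L$.

For $\beta\in(0,1]$ denote by $\rho^{(\beta)}$ and $\res_{\beta}$
the objects defined by the kernel $K^{\beta}$. Let $b_{\beta}$ be
the implicit step of length $\beta\tau$ from $0$ for this kernel:
\begin{equation}
b_{\beta}=-\beta\tau\log\rho_{b_{\beta}}^{(\beta)}.\label{eq:bbeta}
\end{equation}
We want to compute $b_{1}=J_{\tau}0$.

\begin{lem}\label{lem:hot}
For all $\beta\in(0,1]$ we have $\res_{\beta}(b_{\beta})\leq3L$.
\end{lem}

\begin{proof}
Rescaling the columns of $K$ changes nothing, so assume that $\sum_{x}\mu(x)K(x,y)=1$
for all $y$. Then $K\leq e^{L}$, and hence $K^{\beta}\geq e^{-L}K$.
By Jensen's inequality $\sum_{x}\mu(x)K^{\beta}(x,y)\leq1$. Therefore
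\[
\rho_{0}^{(\beta)}(x)\geq\sum_{y}\nu(y)K^{\beta}(x,y)\geq e^{-L}\rho_{0}(x)\geq e^{-3L}.
\]
Since also $\rho_{0}^{(\beta)}\leq e^{L}$, we get $\res_{\beta}(0)\leq3L$.
Now apply Lemma \ref{lem:J} to $K^{\beta}$.
\end{proof}

The next estimate is the source of the square root.

\begin{prop}\label{prop:cool}
If $\beta\tau\geq2$, then $\|b_{\beta}-2b_{\beta/2}\|\leq7L^{2}\sqrt{\beta\tau}$.
\end{prop}

\begin{proof}
By the implicit function theorem $b_{\beta}$ is smooth in $\beta$.
Set
\[
h_{\beta}:=\beta^{2}\frac{d}{d\beta}\Big(\frac{b_{\beta}}{\beta}\Big).
\]
Then $b_{\beta}-2b_{\beta/2}=\beta\int_{\beta/2}^{\beta}h_{t}\,t^{-2}dt$
is an average of the vectors $h_{t}$. It is thus enough to prove that
\begin{equation}
\|h_{\beta}\|\leq7L^{2}\sqrt{\tau'}\qquad\text{whenever }\tau':=\beta\tau\geq1.\label{eq:hbound}
\end{equation}
Fix such a $\beta$ and write $h=h_{\beta}$. Let $\pi$ be the plan defined
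by $K^{\beta}$ and $b_{\beta}$, with first marginal $p$ and Markov
matrix $P$. By Lemma \ref{lem:hot}, $p\geq e^{-4L}$. On the support
of $\pi$ define
\[
\ell(x,y):=\log\frac{\pi(x|y)}{\mu(x)},\qquad\tilde{\ell}:=\ell-\E[\ell|y].
\]

\emph{Step 1: A linear equation for $h$.} Up to a function of $y$,
we have $\ell=\beta(\log K+b_{\beta}/\beta)$. Hence $\beta\partial_{\beta}\ell=\ell+h$,
again up to a function of $y$. This function is determined by $\E[\partial_{\beta}\ell|y]=0$,
so
\[
\beta\partial_{\beta}\ell=\tilde{\ell}+h-\E[h|y].
\]
Equation \eqref{eq:bbeta} says that $\log\sum_{y}\nu(y)e^{\ell(x,y)}=-b_{\beta}(x)/(\beta\tau)$.
Applying $\beta\partial_{\beta}$ gives
\[
\E[\tilde{\ell}|x]+h-Ph=-h/\tau'.
\]
With $\gamma:=\tau'/(1+\tau')$ it follows that
\[
h=-\sum_{j\geq0}\gamma^{j+1}P^{j}\,\E[\tilde{\ell}|x].
\]
Let $X_{0},Y_{0},X_{1},Y_{1},\dots$ be the stationary Markov chain in
which $X_{0}$ has law $p$, $Y_{j}$ is drawn from $\pi(\cdot|X_{j})$
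and $X_{j+1}$ is drawn from $\pi(\cdot|Y_{j})$. The last formula
becomes
\begin{equation}
h(x)=-\E[Z\,|\,X_{0}=x],\qquad Z:=\sum_{j\geq0}\gamma^{j+1}\tilde{\ell}(X_{j},Y_{j}).\label{eq:Z}
\end{equation}

\emph{Step 2: Exponential moments of one term.} We have $\ell\leq L$
and $\E[e^{-\ell}|y]\leq\sum_{x}\mu(x)=1$. By Jensen's inequality $0\leq\E[\ell|y]\leq L$
and $\E[e^{-\ell/L}|y]\leq1$. It follows that $\E[e^{|\tilde{\ell}|/L}|y]\leq2e$.
For $|t|\leq1/L$ the power series of the exponential gives $e^{t\tilde{\ell}}\leq1+t\tilde{\ell}+t^{2}L^{2}e^{|\tilde{\ell}|/L}$.
Since $\E[\tilde{\ell}|y]=0$, we obtain
\begin{equation}
\E[e^{t\tilde{\ell}}|y]\leq\exp(2eL^{2}t^{2}),\qquad|t|\leq1/L.\label{eq:mgf}
\end{equation}

\emph{Step 3: Time reversal.} By stationarity and the Markov property,
the law of $X_{j}$ given $(Y_{j},X_{j+1},Y_{j+1},\dots)$ is $\pi(\cdot|Y_{j})$.
In $\E e^{tZ}$ we may therefore integrate out $X_{0}$, then $X_{1}$,
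and so on, using \eqref{eq:mgf} each time. Since $\sum_{j}\gamma^{2j+2}\leq\tau'/2$,
this gives
\[
\E e^{tZ}\leq\exp(eL^{2}t^{2}\tau'),\qquad|t|\leq1/L.
\]
On the other hand, \eqref{eq:Z} and Jensen's inequality give $p(x)e^{-th(x)}\leq\E e^{tZ}$.
Taking $t=\pm1/(L\sqrt{\tau'})$ and using $p\geq e^{-4L}$, we conclude that
\[
|h(x)|\leq(e+4L)L\sqrt{\tau'}\leq7L^{2}\sqrt{\tau'},
\]
which is \eqref{eq:hbound}.
\end{proof}

\section{Computing the implicit step}\label{sec:inner}

\subsection{Removing an error of size $R$}

In this subsection the kernel is arbitrary and is kept fixed.

\begin{prop}\label{prop:inner}
Let $\tau\geq1$, $R\geq\sqrt{\tau}$ and $\delta\in(0,1]$. Assume
that $b_{*}:=J_{\tau}0$ satisfies $\res(b_{*})\leq3L$, and that we
are given $\bar{b}$ with $\|b_{*}-\bar{b}\|\leq R$. Then $b_{*}$
can be computed with error at most $\delta$ using $O(R(L+\log(R/\delta)))$
products.
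\end{prop}

If $\tau<2R$, it suffices to iterate the contraction $b\mapsto\tau Sb/(1+\tau)$,
starting at $\bar{b}$. So assume that $\tau\geq2R$. For $r\geq0$
and $z\in[-R,R]$ define
\[
\phi(r):=\log(1+r),\qquad\psi(z):=\phi(e^{-z/\tau}),\qquad\Xi(z):=(z+R)(1+e^{-z/\tau}),
\]
and fix the parameters
\[
\sigma:=\frac{1}{2R},\qquad\alpha:=\frac{R}{4},\qquad\theta:=\Big(1+\frac{1}{18R}\Big)^{-1}.
\]
The algorithm updates two vectors $z_{j},w_{j}\in\R^{X}$, starting
from $z_{0}=0$ and $w_{0}=R$:
\begin{equation}
\begin{aligned}
r_{j} & :=e^{\bar{b}/\tau}\rho_{\bar{b}+w_{j}},\qquad\phi_{j}:=\phi(r_{j}),\qquad d_{j}:=\phi_{j}-\phi_{j-1}\quad(d_{0}:=0),\\
z_{j+1} & :=\Pi\big(z_{j}+\alpha(\psi(z_{j})-\phi_{j}-\theta d_{j})\big),\\
w_{j+1} & :=\frac{1}{1+\sigma}\Big(w_{j}+\sigma\frac{\Xi(z_{j+1})}{1+r_{j}}\Big).
\end{aligned}
\label{eq:alg}
\end{equation}
Here $\Pi$ is the truncation to $[-R,R]$. Computing $r_{j}$
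takes two products, and all other operations are pointwise. The output
is $\bar{b}+z_{j}$.

\begin{proof}[Proof of Proposition \ref{prop:inner}]
Set $z_{*}:=b_{*}-\bar{b}$. We will show that
\begin{equation}
\|z_{j}-z_{*}\|^{2}\leq80R^{3}e^{4L+1}\theta^{j},\label{eq:rate}
\end{equation}
which proves the proposition.

\emph{Step 1: Notation.} Let $\bar{\mu}:=e^{-\bar{b}/\tau}\mu$, and
write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the scalar product
and the norm of $L^{2}(\bar{\mu})$. Since $\rho_{b_{*}}=e^{-b_{*}/\tau}$,
we have $\bar{\mu}=e^{z_{*}/\tau}\rho_{b_{*}}\mu$, where $\|z_{*}\|/\tau\leq1/2$.
Hence
\begin{equation}
\bar{\mu}\geq e^{-4L-1},\qquad\bar{\mu}(X)\leq2.\label{eq:mubar}
\end{equation}
The plan $\pi_{j}:=\pi_{\bar{b}+w_{j}}$ has first marginal $r_{j}\bar{\mu}$.
Put $w_{*}:=z_{*}+R$. Then $\pi_{*}:=\pi_{\bar{b}+w_{*}}=\pi_{b_{*}}$
has first marginal $r_{*}\bar{\mu}$, with $r_{*}=e^{-z_{*}/\tau}$.
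Put also
\[
\xi_{j}:=\Xi(z_{j}),\qquad\xi_{*}:=\Xi(z_{*}),\qquad e_{j}:=\xi_{j}-\xi_{*},\qquad\phi_{*}:=\phi(r_{*}).
\]
By construction
\begin{equation}
\phi_{*}=\psi(z_{*}),\qquad w_{*}=\xi_{*}\phi'(r_{*}).\label{eq:equil}
\end{equation}
We have $\Xi'(z)=1+e^{-z/\tau}(1-(z+R)/\tau)$ and $-\psi'(z)=\tau^{-1}(1+e^{z/\tau})^{-1}$. As $\tau\geq2R$, it follows that
\begin{equation}
0\leq\Xi\leq4R,\qquad1\leq\Xi'\leq3,\qquad\frac{1}{3\tau}\leq-\psi'\leq\frac{1}{\tau}\qquad\text{on }[-R,R].\label{eq:bounds}
\end{equation}

\emph{Step 2: The update of $w$.} Let $H_{j}:=\I(\pi_{*}|\pi_{j})$.
We claim that
\begin{equation}
(1+\sigma)H_{j+1}+\tfrac{1}{2}|d_{j+1}|^{2}\leq H_{j}+\sigma\langle e_{j+1},\phi_{j+1}-\phi_{*}\rangle.\label{eq:primal}
\end{equation}
Write $\Delta_{j}:=\I(\pi_{j+1}|\pi_{j})$. All the plans have the same
support and the same second marginal, and $\log(\pi_{j+1}/\pi_{j})$ equals
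$w_{j+1}-w_{j}$ up to a function of $y$. The same holds for $\pi_{*}$ and $w_{*}$. Therefore
\begin{align*}
H_{j}-H_{j+1}-\Delta_{j} & =\langle r_{*}-r_{j+1},w_{j+1}-w_{j}\rangle,\\
H_{j+1}+\I(\pi_{j+1}|\pi_{*}) & =\langle r_{*}-r_{j+1},w_{*}-w_{j+1}\rangle.
\end{align*}
By \eqref{eq:alg}, $w_{j+1}-w_{j}=\sigma(\xi_{j+1}\phi'(r_{j})-w_{j+1})$.
Together with \eqref{eq:equil} this yields
\begin{equation}
(1+\sigma)H_{j+1}+\Delta_{j}\leq H_{j}+\sigma\langle r_{j+1}-r_{*},\,\xi_{j+1}\phi'(r_{j})-\xi_{*}\phi'(r_{*})\rangle.\label{eq:primal0}
\end{equation}
The function $\phi$ is concave, while $\phi(r)+\frac{1}{4}r\log r$
is convex, because $(1+r)^{2}\geq4r$. These two facts give the pointwise inequalities
\begin{align*}
\phi'(r_{*})(r_{j+1}-r_{*}) & \geq\phi_{j+1}-\phi_{*},\\
\phi'(r_{j})(r_{j}-r_{*}) & \leq\phi_{j}-\phi_{*},\\
\phi'(r_{j})(r_{j+1}-r_{j}) & \leq\phi_{j+1}-\phi_{j}+\tfrac{1}{4}\big(r_{j+1}\log(r_{j+1}/r_{j})-r_{j+1}+r_{j}\big).
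\end{align*}
The last bracket is non-negative. Its integral against $\bar{\mu}$
is the relative entropy of the first marginals of $\pi_{j+1}$ and $\pi_{j}$,
which is at most $\Delta_{j}$. Since $\xi_{*}\geq0$ and $0\leq\xi_{j+1}\leq4R$,
the scalar product in \eqref{eq:primal0} is at most
\[
\langle e_{j+1},\phi_{j+1}-\phi_{*}\rangle+R\Delta_{j}.
\]
As $\sigma R=1/2$, it remains to see that $|d_{j+1}|^{2}\leq\Delta_{j}$.
The function $t\mapsto\log(1+t^{2})$ is $1$-Lipschitz, so $|d_{j+1}|^{2}\leq|\sqrt{r_{j+1}}-\sqrt{r_{j}}|^{2}$.
The right hand side is the squared Hellinger distance between the two
first marginals. It is bounded by their relative entropy, and hence by $\Delta_{j}$.
This proves \eqref{eq:primal}.

\emph{Step 3: The update of $z$.} Let $G(z):=z+\alpha\psi(z)$, and
define a function $\omega$ on the range of $\Xi$ by $\omega'(\Xi(z))=G(z)$.
By \eqref{eq:bounds} we have $7/8\leq G'\leq1$, so $1/4\leq\omega''\leq1$.
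The associated Bregman divergence
\[
\Omega(\xi',\xi):=\sum_{X}\big(\omega(\xi')-\omega(\xi)-\omega'(\xi)(\xi'-\xi)\big)\bar{\mu}
\]
thus lies between $\frac{1}{8}|\xi'-\xi|^{2}$ and $\frac{1}{2}|\xi'-\xi|^{2}$.
Write $\Omega_{j}:=\Omega(\xi_{*},\xi_{j})$ and $\tilde{\phi}_{j}:=\phi_{j}+\theta d_{j}$.

The vector $z_{j+1}$ is the truncation of $G(z_{j})-\alpha\tilde{\phi}_{j}$
to an interval containing the values of $z_{*}$. Moreover, $e_{j+1}$ has the same
sign as $z_{j+1}-z_{*}$. Hence, pointwise,
\[
\big(z_{j+1}-G(z_{j})+\alpha\tilde{\phi}_{j}\big)e_{j+1}\leq0.
\]
Substituting $z_{j+1}=G(z_{j+1})-\alpha\psi(z_{j+1})$ and integrating gives
\[
\alpha\langle e_{j+1},\tilde{\phi}_{j}-\psi(z_{j+1})\rangle\leq\langle e_{j+1},G(z_{j})-G(z_{j+1})\rangle=\Omega_{j}-\Omega_{j+1}-\Omega(\xi_{j+1},\xi_{j}).
\]
By \eqref{eq:equil} and \eqref{eq:bounds} we also have
\[
\langle e_{j+1},\psi(z_{j+1})-\phi_{*}\rangle\leq-\frac{|e_{j+1}|^{2}}{9\tau}\leq-\frac{2\Omega_{j+1}}{9\tau}.
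\]
Since $\tau\leq R^{2}$, we have $1+2\alpha/(9\tau)\geq1/\theta$. Combining the last two displays therefore gives
\begin{equation}
\langle e_{j+1},\tilde{\phi}_{j}-\phi_{*}\rangle\leq\frac{1}{\alpha}\Big(\Omega_{j}-\frac{\Omega_{j+1}}{\theta}\Big)-\frac{|\xi_{j+1}-\xi_{j}|^{2}}{8\alpha}.\label{eq:dual}
\end{equation}

\emph{Step 4: A Lyapunov function.} We have $\phi_{j+1}-\tilde{\phi}_{j}=d_{j+1}-\theta d_{j}$.
Writing $e_{j+1}=e_{j}+(\xi_{j+1}-\xi_{j})$ in the term containing $d_{j}$, we get
\begin{equation}
\langle e_{j+1},\phi_{j+1}-\tilde{\phi}_{j}\rangle\leq\langle e_{j+1},d_{j+1}\rangle-\theta\langle e_{j},d_{j}\rangle+\frac{|\xi_{j+1}-\xi_{j}|^{2}}{8\alpha}+2\alpha\theta^{2}|d_{j}|^{2}.\label{eq:cross}
\end{equation}
Insert \eqref{eq:dual} and \eqref{eq:cross} into \eqref{eq:primal}.
Since $\sigma/\alpha=8\sigma^{2}$ and $2\sigma\alpha=1/4$, the result is
\begin{multline*}
(1+\sigma)H_{j+1}+\frac{8\sigma^{2}}{\theta}\Omega_{j+1}-\sigma\langle e_{j+1},d_{j+1}\rangle+\frac{1}{2}|d_{j+1}|^{2}\\
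\leq H_{j}+8\sigma^{2}\Omega_{j}-\sigma\theta\langle e_{j},d_{j}\rangle+\frac{\theta^{2}}{4}|d_{j}|^{2}.
\end{multline*}
As $1+\sigma\geq1/\theta$, the quantity
\[
\mathcal{E}_{j}:=H_{j}+8\sigma^{2}\Omega_{j}-\sigma\theta\langle e_{j},d_{j}\rangle+\frac{\theta}{2}|d_{j}|^{2}
\]
satisfies $\mathcal{E}_{j+1}\leq\theta\mathcal{E}_{j}$. From $8\Omega_{j}\geq|e_{j}|^{2}$
and $2\sigma\langle e_{j},d_{j}\rangle\leq\sigma^{2}|e_{j}|^{2}+|d_{j}|^{2}$
we get $\mathcal{E}_{j}\geq\sigma^{2}|e_{j}|^{2}/2$.

Initially $H_{0}\leq2\|z_{*}\|\leq2R$. Also $\xi_{0}=2R$, so $\|e_{0}\|\leq2R$
and, by \eqref{eq:mubar}, $8\sigma^{2}\Omega_{0}\leq4\sigma^{2}|e_{0}|^{2}\leq8$.
Thus $\mathcal{E}_{0}\leq10R$ and $|e_{j}|^{2}\leq80R^{3}\theta^{j}$. Finally,
$\Xi'\geq1$ gives $\|z_{j}-z_{*}\|\leq\|e_{j}\|$, and \eqref{eq:rate}
follows from the lower bound on $\bar{\mu}$ in \eqref{eq:mubar}.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:step}}

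We use the notation of Section \ref{sec:cool}. Let $\beta$ run through
the values $2^{-i}$ for $i=\lfloor\log_{2}\tau\rfloor,\dots,1,0$.
At the stage $\beta$ apply Proposition \ref{prop:inner} to the kernel
$K^{\beta}$ and the step length $\beta\tau$, with
\[
R=9L^{2}\sqrt{\beta\tau}.
\]
Use the accuracy $\delta$ at the last stage and the accuracy $1$ at
the earlier ones.

The assumption on the residual holds by Lemma \ref{lem:hot}.
At the first stage $1\leq\beta\tau<2$, so $\|b_{\beta}\|\leq6L\leq R$
and we can take $\bar{b}=0$. At each later stage take $\bar{b}$ to
be twice the output of the previous stage. Proposition \ref{prop:cool}
then gives
\[
\|b_{\beta}-\bar{b}\|\leq7L^{2}\sqrt{\beta\tau}+2\leq R.
\]
The stage $\beta$ uses $O(\sqrt{\beta\tau}\,L^{2}(L+\log(\tau/\delta)))$
products. Summing the geometric series proves the theorem. \qed

\medskip
We will use the theorem in the following iterated form.

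\begin{cor}\label{cor:iterate}
Let $\res(a)\leq L$, $\tau\geq1$, $\delta\in(0,1]$, and let $l$ be a positive integer. Then $J_{\tau}^{l}a$
can be computed with error at most $\delta$ using $O(l\sqrt{\tau}\,L^{2}(L+\log(l\tau/\delta)))$
products.
\end{cor}

\begin{proof}
Perform each step with accuracy $\delta/(2l)$. Since $J_{\tau}$ is
non-expansive, the errors add up to at most $\delta/2$. The exact iterates
have residual at most $L$, by Lemma \ref{lem:J}, and $\res$ is $2$-Lipschitz.
So the computed iterates have residual at most $L+1\leq2L$, as required
in Theorem \ref{thm:step}.
\end{proof}

\section{The square-root law}\label{sec:law}

In Theorem \ref{thm:law} and in Corollary \ref{cor:general}(i),(ii)
we begin by replacing $a$ with $Sa$. By Lemma \ref{lem:S} this gives
$\res(a)\leq L$ and does not increase $\no{a-a_{*}}$.

\subsection{Proof of Theorem \ref{thm:law}}

Take $\tau=5m$. Let $\no{a-a_{*}}\leq D$ and $b=J_{\tau}a$. Then
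$\no{b-a_{*}}\leq D$, so the assumption of the theorem applies to
$b$. Since $S$ is non-expansive and $Sb-b=(b-a)/\tau$,
\[
\no{b-a_{*}}\leq\no{S^{m}b-a_{*}}+m\no{Sb-b}\leq\delta+\tfrac{1}{5}\big(\no{b-a_{*}}+\no{a-a_{*}}\big).
\]
In other words, $\no{J_{\tau}a-a_{*}}\leq\frac{5}{4}\delta+\frac{1}{4}\no{a-a_{*}}$.
Iterating gives
\[
\no{J_{\tau}^{l}a-a_{*}}\leq\tfrac{5}{3}\delta+4^{-l}D.
\]
Take $l=\lceil\log_{4}(6(1+D)/\delta)\rceil$ and compute $J_{\tau}^{l}a$
with error $\delta/6$, by Corollary \ref{cor:iterate}. \qed

\subsection{Proof of Corollary \ref{cor:general}}

(i) Take $\tau=4D/\delta$. By Lemma \ref{lem:J}, $\res(J_{\tau}a)\leq\delta/2$.
Any $b$ within $\delta/4$ of $J_{\tau}a$ then has $\res(b)\leq\delta$.

(ii) The function
\[
\mathcal{F}(a):=\sum_{y}\nu(y)\log\sum_{x}\mu(x)e^{a(x)}K(x,y)-\sum_{x}\mu(x)a(x)
\]
is convex, with gradient $(\rho_{a}-1)\mu$. Subtract a constant so
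that $\mathcal{F}(a_{*})=0$. Let $h:=a-a_{*}$ satisfy $\no{h}\leq D$.
Taking expectations with respect to $\pi_{a_{*}}$, we have
\[
\mathcal{F}(a)=\sum_{y}\nu(y)\chi_{y}(1),\qquad\chi_{y}(t):=\log\E\big[e^{t(h-\E[h|y])}\,\big|\,y\big].
\]
Now $\chi_{y}''(t)$ is the variance of $h$ under a measure whose density
with respect to $\pi_{a_{*}}(\cdot|y)$ is at least $e^{-2Dt}$. Hence
\[
\chi_{y}(1)=\int_{0}^{1}(1-t)\chi_{y}''(t)dt\geq\Var(h|y)\int_{0}^{1/(2D)}\frac{dt}{2e}\geq\frac{\Var(h|y)}{11D}.
\]
By \eqref{eq:dirichlet}, and since $\chi_{y}(1)\leq2D$, we get
\begin{equation}
\frac{\lambda}{11D}\Var_{\mu}(a-a_{*})\leq\mathcal{F}(a)\leq2D.\label{eq:growth}
\end{equation}

Let $\tau=22D/\lambda$ and $b=J_{\tau}a$, and put $Q:=\sum_{X}(\rho_{b}-1)^{2}\mu$.
By convexity and the Cauchy-Schwarz inequality, $\mathcal{F}(b)^{2}\leq Q\Var_{\mu}(b-a_{*})$.
So \eqref{eq:growth}, applied to $b$, gives $\mathcal{F}(b)\leq11DQ/\lambda=\tau Q/2$.
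By Lemma \ref{lem:J} we have $\rho_{b}\leq e$, and hence $(\rho_{b}-1)\log\rho_{b}\geq(\rho_{b}-1)^{2}/2$.
Using convexity again,
\[
\mathcal{F}(a)-\mathcal{F}(b)\geq\sum_{X}(\rho_{b}-1)(a-b)\mu=\tau\sum_{X}(\rho_{b}-1)(\log\rho_{b})\mu\geq\frac{\tau Q}{2}\geq\mathcal{F}(b).
\]
Each implicit step thus halves $\mathcal{F}$. By \eqref{eq:growth},
\[
\no{J_{\tau}^{l}a-a_{*}}^{2}\leq e^{L}\Var_{\mu}(J_{\tau}^{l}a-a_{*})\leq22\,e^{L}D^{2}\lambda^{-1}2^{-l},
\]
and we conclude by Corollary \ref{cor:iterate}.

(iii) Let $l=\lceil2/\eta^{2}\rceil$. If $l>m$, then $m\leq\sqrt{3m}/\eta$
and we simply run the Sinkhorn algorithm. Otherwise take $\tau=m/l\geq1$.
Following Crandall and Liggett \cite{c-l}, set $s_{i,j}:=\|S^{i}a-J_{\tau}^{j}a\|$.
By \eqref{eq:J},
\[
s_{i,j}\leq\frac{1}{1+\tau}s_{i,j-1}+\frac{\tau}{1+\tau}s_{i-1,j}.
\]
The function $B_{i,j}:=(i-j\tau)^{2}+j\tau(1+\tau)$ satisfies this
recursion with equality. Moreover, $s_{i,0}\leq i\res(a)$ and $s_{0,j}\leq j\tau\res(a)$.
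By induction and the concavity of the square root, $s_{i,j}\leq\res(a)\sqrt{B_{i,j}}$.
In particular,
\[
\|S^{m}a-J_{\tau}^{l}a\|\leq\res(a)\sqrt{m(1+\tau)}\leq m\res(a)\sqrt{2/l}\leq\eta\,m\res(a).
\]
By Corollary \ref{cor:iterate} the cost is $\Ot(l\sqrt{\tau})=\Ot(\sqrt{m}/\eta)$.
\qed

\subsection{Sharpness}

\begin{prop}\label{prop:sharp}
For arbitrarily large $m$ there are two kernels with the following
properties. Both satisfy the assumption of Theorem \ref{thm:law}, with
the same $\mu,\nu,m,D,\delta$, with $\no{a_{*}}\leq D$, and with $L+\log((1+D)/\delta)=O(\log m)$.
Any local algorithm which starts from $a=0$ and reaches the accuracy $2\delta$
for both kernels uses at least $\sqrt{m}/C$ products, for an absolute constant $C$.
\end{prop}

\begin{proof}
Let $N\geq8$ be a multiple of $4$, and let $X=Y=\Z/N\Z$ with uniform
weights. Set $K(x,y)=1$ for $y\in\{x,x+1\}$ and $K(x,y)=0$ otherwise,
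except that $K(N-1,0)=e^{t}$. Then $a_{*}(x)=-tx/N$, for $0\leq x<N$,
is a fixed point, since it splits every column in the same ratio $e^{t/N}$.
Take $D=|t|/2$ and $\delta=D/5$.

Let $P$ be the lazy simple random walk on $\Z/N\Z$. If $m=C_{0}N^{2}$,
with $C_{0}$ a large absolute constant, then $P^{m}$ contracts $\no{\cdot}$
by a factor $1/10$. The ball $\no{b-a_{*}}\leq D$ is convex and $S$-invariant,
and on it $P_{b}=P+O(|t|)$ in the operator norm of $\ell^{\infty}$.
So the differential of $S^{m}$ on the ball is a Markov matrix equal to $P^{m}+O(m|t|)$.
Take $t=\pm c_{0}/m$, with $c_{0}>0$ a small absolute constant. Then $S^{m}$ contracts
$\no{\cdot}$ on the ball by a factor $1/5$, which is the assumption of Theorem \ref{thm:law}.

A product transmits information along only one edge of the bipartite graph
defined by the support of $K$. After fewer than $N/4$ products, the output $b$ at
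$x_{0}=N/4$ and $x_{1}=3N/4$ is therefore the same for both signs of
$t$. But $a_{*}(x_{0})-a_{*}(x_{1})=t/2$. For one of the two signs we thus have
$\no{b-a_{*}}\geq|t|/4>2\delta$.
\end{proof}

\section{Optimal transport on compact manifolds}\label{sec:geom}

\subsection{Proof of Theorem \ref{thm:manifold}}

Assume (A1) and (A2). In this subsection $C$ denotes constants depending only on $M$, the
atlas and $A$. We need a spectral gap at all potentials with bounded
residual. The following lemma is a discrete relative of the strong concavity
estimates in \cite{c-d-v,k-l-m}, and we give a direct proof.

\begin{lem}\label{lem:gap}
If $\res(b)\leq1$, then the spectral gap of $P_{b}$ is at least $\epsilon/C$.
\end{lem}

\begin{proof}
Let $p:=\rho_{b}\mu$, so that $e^{-1}\mu\leq p\leq e\mu$. Fix $h\in\R^{X}$
and denote the quantity \eqref{eq:dirichlet}, for the plan $\pi_{b}$, by $\mathcal{Q}$. We must show
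that $\Var_{p}(h)\leq C\mathcal{Q}/\epsilon$.

\emph{Step 1: Extension to $M$.} There are positive weights $\varpi(y)$
such that $\pi_{b}(\cdot|x)$ is proportional to $\varpi(y)e^{-c(x,y)/\epsilon}$.
This formula defines a probability measure $\pi^{x}$ on $Y$ for every
$x\in M$. Let $v(y):=\E[h|y]$, and let $F(x)$ and $V(x)$ be the mean
and the variance of $v$ under $\pi^{x}$. Then
\begin{equation}
\mathcal{Q}=\sum_{x,y}\big(h(x)-v(y)\big)^{2}\pi_{b}(x,y)=\sum_{X}\big(V+(h-F)^{2}\big)p.\label{eq:Q}
\end{equation}
By (A1) and the Lipschitz bound in (A2), $\pi^{x}\leq C\pi^{q(x)}$.
Integrating $(v-F(q(x)))^{2}$ gives $V+(F-F\circ q)^{2}\leq CV\circ q$ on $M$.
Hence
\begin{equation}
\int_{M}\big(V+(F-F\circ q)^{2}\big)\mu_{M}\leq C\mathcal{Q}.\label{eq:V}
\end{equation}

\emph{Step 2: An estimate along segments.} Identify a chart with its
convex image $B\subset\R^{n}$. For $x_{0},x_{1}\in B$ put $x_{t}=(1-t)x_{0}+tx_{1}$
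and
\[
\varphi_{y}(t):=\frac{A|x_{t}|^{2}-c(x_{t},y)}{\epsilon},\qquad\Phi(t):=\log\sum_{y}\varpi(y)e^{\varphi_{y}(t)}.
\]
These functions are convex and $(C/\epsilon)$-Lipschitz, and $\pi^{x_{t}}(y)=\varpi(y)e^{\varphi_{y}(t)-\Phi(t)}$.
For almost every $t$, the derivative of $F(x_{t})$ is the covariance
of $v$ and $y\mapsto\varphi_{y}'(t)$ under $\pi^{x_{t}}$. Since $\varphi_{y}''\geq0$,
the variance of $y\mapsto\varphi_{y}'(t)$ is at most $\Phi''(t)$. By the Cauchy-Schwarz
inequality,
\[
|F(x_{1})-F(x_{0})|^{2}\leq\int_{0}^{1}\Phi''(t)dt\int_{0}^{1}V(x_{t})dt\leq\frac{C}{\epsilon}\int_{0}^{1}V(x_{t})dt.
\]

\emph{Step 3: Conclusion.} Integrate the last inequality over $x_{0},x_{1}\in B$.
Use $x_{t}$ as a variable in place of $x_{0}$ when $t\leq1/2$, and
in place of $x_{1}$ when $t>1/2$. This bounds the variance of $F$ over
$B$ by $C\epsilon^{-1}\int_{B}V$. By \eqref{eq:V}, this is at most $C\mathcal{Q}/\epsilon$.
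The means of $F$ over two charts whose interiors meet then differ
by at most $C(\mathcal{Q}/\epsilon)^{1/2}$. Since $M$ is connected,
$\Var_{\mu_{M}}(F)\leq C\mathcal{Q}/\epsilon$. By \eqref{eq:V} the
same bound holds for $\Var_{\mu_{M}}(F\circ q)=\Var_{\mu}(F)$, and
by \eqref{eq:Q} it holds for $\Var_{p}(h)$.
\end{proof}

\begin{lem}\label{lem:half}
There is a constant $C$ such that, if $\no{a-a_{*}}\leq D$ and $\tau\geq\max\{2D,CL/\epsilon\}$,
then $\no{J_{\tau}a-a_{*}}\leq\frac{1}{2}\no{a-a_{*}}$.
\end{lem}

\begin{proof}
Put $h=a-a_{*}$ and $b(t)=J_{\tau}(a_{*}+th)$ for $t\in[0,1]$. By
Lemma \ref{lem:J}, $\res(b(t))\leq1$. So $P:=P_{b(t)}$ has spectral gap at
least $\epsilon/C$, and its invariant measure is bounded from below
by $e^{-L-1}$. Hence
\[
\no{P^{j}h}\leq e^{(L+1)/2}e^{-j\epsilon/C}\no{h}\leq\tfrac{1}{4}\no{h}\qquad\text{for }j\geq j_{0},
\]
where $j_{0}$ is an integer with $j_{0}\leq CL/\epsilon$. With $\gamma=\tau/(1+\tau)$,
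Lemma \ref{lem:J} gives
\[
b'(t)=\sum_{j\geq0}(1-\gamma)\gamma^{j}P^{j}h.
\]
The terms with $j<j_{0}$ have total weight at most $j_{0}/\tau$. If
$\tau\geq4j_{0}$ we thus get $\no{b'(t)}\leq\frac{1}{2}\no{h}$, and
the lemma follows by integrating over $t$.
\end{proof}

By \eqref{eq:S} and (A2), every vector in the image of $S$ is $(A/\epsilon)$-Lipschitz.
Thus $a:=S0$ satisfies $\no{a-a_{*}}\leq C/\epsilon$ and $\res(a)\leq L$.
Take $\tau=CL/\epsilon$ with $C$ large. By Lemma \ref{lem:half}, the error is reduced to $\delta/2$ after $O(\log(C/(\epsilon\delta)))$
implicit steps. Theorem \ref{thm:manifold}
now follows from Corollary \ref{cor:iterate}. \qed

\subsection{Proof of Theorem \ref{thm:torus}}

The torus setting satisfies (A1) and (A2) with $\epsilon=1/k$. Indeed,
let $q$ map each point to a nearest grid point and let $\mu_{M}$ have constant
density on each cell. Moreover, $L$ is comparable to $\log k$. We use
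two results of Berman.
\begin{itemize}
\item \cite[Proposition 4.3]{ber}: if $u\in C^{4}(T^{n})$ is strictly
quasi-convex, then on the grid
\begin{equation}
\log\rho_{-ku}=\mathcal{D}(u)+O(1/k).\label{eq:consistent}
\end{equation}
The constant only depends on the $C^{2}$-norms of $f$ and $g$, the
$C^{4}$-norm of $u$ and a positive lower bound on $I+\nabla^{2}u$.
\item \cite[Proposition 4.5]{ber}: for smooth $f,g$ and smooth strictly quasi-convex
$u_{0}$, the equation $\partial_{t}u_{t}=\mathcal{D}(u_{t})$ has a smooth strictly quasi-convex solution for all $t\geq0$.
\end{itemize}

(i) By the regularity theory for optimal transport on the torus \cite{c-e}
and the Schauder estimates, the solution $u$ is strictly quasi-convex
and of class $C^{4}$. Put $a=-ku$. Then $\no{a-a_{*}}=O(k)$, and $\res(a)=O(1/k)$
by \eqref{eq:consistent}. Lemma \ref{lem:half} applies with $\tau=O(k\log k)$
and gives
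\[
\no{a-a_{*}}\leq2\no{J_{\tau}a-a}\leq2\tau\res(a)=O(\log k).
\]
If $b$ is the output of Theorem \ref{thm:manifold} with $\delta=1$,
then $\no{u+b/k}=O(k^{-1}\log k)$. So $-b/k$ is the required approximation.

(ii) We combine implicit steps with Richardson extrapolation. Fix an
integer $p\geq2$ with $1/(2p)<\eta$.

\emph{Step 1: An approximate solution of the implicit scheme.} There
are smooth functions $v_{1},\dots,v_{p-1}$ on $[0,T]\times T^{n}$, vanishing at $t=0$,
such that $U_{s}(t):=u_{t}+\sum_{j=1}^{p-1}s^{j}v_{j}(t)$ satisfies
\begin{equation}
\frac{U_{s}(t)-U_{s}(t-s)}{s}=\mathcal{D}(U_{s}(t))+O(s^{p}),\qquad s\leq t\leq T,\label{eq:U}
\end{equation}
as $s\rightarrow0$. To see this, expand both sides in powers of $s$. The terms
of order zero agree. The terms of order $j$ agree if $\partial_{t}v_{j}-\mathcal{D}'(u_{t})v_{j}$
equals a smooth function determined by $u,v_{1},\dots,v_{j-1}$. This
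is a linear uniformly parabolic equation with smooth coefficients, which
we solve successively for $j=1,\dots,p-1$.

\emph{Step 2: Comparison with the implicit steps.} For small $s$ the
functions $U_{s}(t)$ are bounded in $C^{4}$ and uniformly strictly
quasi-convex. Put $\tau=ks$ and $b=-kU_{s}(t)$. By \eqref{eq:consistent}
and \eqref{eq:U},
\[
b+\tau\log\rho_{b}=-kU_{s}(t-s)+O\big(ks(s^{p}+k^{-1})\big).
\]
By \eqref{eq:J}, $b$ is the image of the left hand side under $J_{\tau}$.
Let $s=T/l$ for an integer $l\geq k^{1/p}$. Since $J_{\tau}$ is non-expansive,
summing the errors over $l$ steps gives
\begin{equation}
-\frac{1}{k}J_{\tau}^{l}(-ku_{0})=u_{T}+\sum_{j=1}^{p-1}\Big(\frac{T}{l}\Big)^{j}v_{j}(T)+O(1/k).\label{eq:expansion}
\end{equation}

\emph{Step 3: Extrapolation.} Take $l=i\lceil k^{1/p}\rceil$ for
$i=1,\dots,p$. For large $k$ we have $\tau\geq1$ and, by \eqref{eq:consistent},
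$\res(-ku_{0})\leq L$. By Corollary \ref{cor:iterate}
the left hand side of \eqref{eq:expansion} can be computed with error
$1/k$ using $\Ot(l\sqrt{\tau})=\Ot(k^{1/2+1/(2p)})$ products. Choose real
numbers $\gamma_{1},\dots,\gamma_{p}$ with $\sum_{i}\gamma_{i}=1$ and $\sum_{i}\gamma_{i}i^{-j}=0$
for $1\leq j<p$. They only depend on $p$. The corresponding linear combination
of the $p$ outputs equals $u_{T}+O(1/k)$. \qed

\section{Outlook}\label{sec:outlook}

We have not tried to optimize the logarithmic factors, and we have not
tested the algorithm numerically. Proposition \ref{prop:sharp} concerns
local algorithms and the class of all kernels. It does not show that the exponent
in Theorem \ref{thm:manifold} is optimal, since on a manifold the kernels
$K^{\beta}$ with small $\beta$ have a long range.

The proof of Theorem \ref{thm:law} from Theorem \ref{thm:step} only
uses that $S$ is non-expansive and commutes with constants. Donaldson's iteration in K\"ahler geometry \cite{do}, which motivated
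\cite{ber}, has the same properties. It is natural to ask whether its
implicit steps can also be computed in about $\sqrt{\tau}$ iterations.
This would require, among other things, a substitute for the kernels $K^{\beta}$.

\end{document}
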